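\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\sss}{\mathfrak s}
\newcommand{\ttt}{\mathfrak t}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Smallest rational balls for cube tiling links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Greene and Owens classified the alternating links of normalized determinant one whose double
branched covers bound rational homology balls, and asked how few handles such a ball can have.
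We compute the minimum for every one of these links and show that it is attained by a ribbon
surface. We deduce which of the covers bound a ball with a single $1$--handle and a single
$2$--handle.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Casson's problem~\cite[Problem~4.5]{Ki} is to decide which rational homology $3$--spheres bound
smooth rational homology balls. When a manifold does bound, one can go on to look for the ball
with the fewest handles. The lens spaces which bound were found by Lisca~\cite{Li}, and for them
one handle of each index $0$, $1$ and $2$ is always enough~\cite{BBL}. Aceto, Golla and
Lecuona~\cite{AGL} obtained lower bounds for other manifolds from Casson--Gordon invariants.
Here we find the exact minimum for a family of double branched covers discovered by Greene and
Owens~\cite{GO}. All manifolds and surfaces are smooth.

Let $L\subset S^3$ be a non--split alternating link and $\Si(L)$ its double branched cover. Let
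$\La(L)$ be the lattice of flows on the black Tait graph of a reduced alternating diagram of $L$,
colored as in~\cite{GO}, and let $n$ be its rank. A sublattice of the Euclidean lattice $\Z^n$ is
\emph{cubiquitous} if each of its cosets meets $\{0,1\}^n$. If $\Si(L)$ bounds a rational ball
then $\La(L)$ has a cubiquitous embedding in $\Z^n$, so that $\det L\leq 4^n$~\cite{GJ, GO}. The
extremal links, said to have \emph{normalized determinant one}, form the set
\[
\LL:=\{L\ |\ \det L=4^n\ \text{and}\ \Si(L)\ \text{bounds a rational homology ball}\}.
\]
Greene and Owens showed that $\LL$ consists of the connected sums of the links drawn by a
recursively defined set of diagrams $\DD$, which we recall in Section~\ref{s:coro}. They also
showed that each $L\in\LL$ bounds a \emph{$\chi$--ribbon surface}, i.e.~a possibly
non--orientable or disconnected ribbon surface of Euler characteristic one. Their surface has $n$
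bands, and its double cover is a rational ball with $n$ handles of index $1$ and $n$ of index $2$.
In~\cite[\S1.1.3]{GO} they note that these numbers can sometimes be reduced, propose the study of
the fillings of minimum complexity, and ask which of their examples bound a ball with only three
handles. Our main result settles these questions. It involves an $\F_2$--vector space $V(D)$
which is read off from the recursive construction of $D\in\DD$; see Section~\ref{s:coro}.

\begin{thm}\label{t:main}
Let $L\in\LL$, and let $n$ be the rank of $\La(L)$. The cubiquitous embedding
$\La(L)\subset\Z^n$ is unique up to automorphisms of $\Z^n$. Set
\[
A(L):=\Z^n/\La(L),\qquad r=r(L):=\dim_{\F_2}A(L)\otimes\F_2 .
\]
\begin{enumerate}
\item
The link $L$ can be turned into the $(r+1)$--component unlink by $r$ band moves, and $\Si(L)$
bounds a rational ball made of one $0$--handle, $r$ $1$--handles and $r$ $2$--handles.
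\item
For every rational ball $Z$ bounded by $\Si(L)$, the image of $H_1(\Si(L);\Z)$ in $H_1(Z;\Z)$ is
isomorphic to $A(L)$. Every handle decomposition of $Z$ has at least $r$ $1$--handles and at
least $r$ $2$--handles, and every $\chi$--ribbon surface for $L$ has at least $r$ bands.
\item
If a reduced diagram of $L$ is a connected sum of $D_1,\ldots,D_m\in\DD$, then
$r=\sum_j\dim V(D_j)$.
\end{enumerate}
\end{thm}

In the language of~\cite{GO}, the number $r(L)$ is the corank modulo $2$ of a Haj\'os matrix of
$\La(L)$. The question about balls with three handles has the following answer.

\begin{cor}\label{c:one}
Let $L\in\LL$ with $n\geq 1$, and let $D$ be a reduced alternating diagram of $L$. The following
are equivalent:
\begin{itemize}
\item[(a)]
$\Si(L)$ bounds a rational ball with one handle of each index $0$, $1$, $2$ and no other handles;
\item[(b)]
one band move turns $L$ into the $2$--component unlink;
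\item[(c)]
$A(L)$ is cyclic;
\item[(d)]
$D$ is obtained from the one--crossing diagram by composing $n$ times with the one--crossing
diagram, each composition after the first being made at a crossing of the circle added by the
preceding one.
\end{itemize}
For each $n$ these links are mutants of one another, so they have the same double branched cover.
\end{cor}

We can also list the values taken by the minimum.

\begin{cor}\label{c:range}
Let $n\geq 1$. There is a prime link $L\in\LL$ with $\La(L)$ of rank $n$ and $r(L)=r$ if and only
if
\[
1\leq r\leq \frac{3n+1}{4}.
\]
In particular, the surfaces with $n$ bands constructed in~\cite{GO} are minimal only for connected
sums of $(2,4)$ torus links.
\end{cor}

Theorem~\ref{t:main} concerns the extremal links only. It does not decide the conjecture of Greene
and Owens~\cite[Conjecture~2]{GO} that $\Si(L)$ bounds a rational ball whenever $\La(L)$ is
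cubiquitous.

Section~\ref{s:coro} contains the definitions of $\DD$ and $V(D)$ and derives the two corollaries
from Theorem~\ref{t:main}. The small balls and surfaces are built in Section~\ref{s:first}.
Section~\ref{s:algebra} is about lattices, and in Section~\ref{s:second} we combine it with
Donaldson's theorem to show that nothing smaller exists.

\section{Proof of Corollaries~\ref{c:one} and~\ref{c:range}}\label{s:coro}

We begin with the construction of~\cite[\S1.1]{GO}. Alternating diagrams are given the chessboard
coloring of~\cite{GO}, in which all crossings look alike. Thus, when a strand approaches a
crossing, the side on which it has a black region determines whether it passes over or under. The
rank of the flow lattice is one less than the number of white regions.

Let $D_1$, $D_2$ be colored alternating diagrams with chosen crossings $\ep_1$, $\ep_2$. Delete a
small ball around each $\ep_i$ and join the two resulting tangles. Along the sphere where they are
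joined add an unknotted circle $C$, passing alternately over and under the four strands. This is to
be done so that the result $D$ is a colored alternating diagram whose coloring agrees with those of
$D_1$ and $D_2$ on the two sides of $C$. One calls $D$ a \emph{composition} of $D_1$ and $D_2$. Its
white graph is obtained by deleting the edges $\ep_i=u_iv_i$ from the white graphs of $D_1$ and
$D_2$ and adding the four edges $u_1u_2$, $u_2v_1$, $v_1v_2$, $v_2u_1$.

Let $D_\circ$ be the one--crossing diagram whose white graph is a loop. The set $\DD$ is the
smallest set of diagrams which contains $D_\circ$ and is closed under composition. (We leave out
the crossingless diagram, which~\cite{GO} also include.) A diagram built using $n$ compositions
has $n+1$ white regions, $3n+1$ crossings and determinant $4^n$. For $n=1$ it represents a $(2,4)$
torus link.

\begin{thm}[\cite{GO}, Theorem~3]\label{t:GO}
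A nontrivial link belongs to $\LL$ if and only if its reduced alternating diagrams are connected
sums of elements of $\DD\setminus\{D_\circ\}$. Such a link is prime if and only if there is just
one summand.
\qed\end{thm}

We regard each $D\in\DD$ as given together with a construction by compositions. We define an
$\F_2$--vector space $V(D)$ and a \emph{label} $[\ep]\in V(D)$ for each crossing $\ep$ of $D$. Put
$V(D_\circ)=0$. If $D$ is a composition as above, put
\begin{equation}\label{e:V}
V(D):=\frac{V(D_1)\oplus V(D_2)\oplus\F_2\, a\oplus\F_2\, b}
{\langle a+b+[\ep_1],\ a+b+[\ep_2]\rangle}.
\end{equation}
A crossing inherited from $D_i$ is labeled by the image of its old label. The two crossings where
$C$ passes under are labeled $a$, and the two where it passes over are labeled $b$. Eliminating
$b$ from~\eqref{e:V} gives
\begin{equation}\label{e:Vbar}
V(D)=\overline V\oplus\F_2\, a,\qquad
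\overline V:=\frac{V(D_1)\oplus V(D_2)}{\langle[\ep_1]+[\ep_2]\rangle}.
\end{equation}
In particular $V(D)\neq 0$ for $D\neq D_\circ$.

\begin{proof}[Proof of Corollary~\ref{c:one}]
The group $A(L)$ has order $2^n>1$, so $r(L)\geq 1$. By Theorem~\ref{t:main}(1) and~(2), each of
(a), (b) and (c) is equivalent to $r(L)=1$. By Theorems~\ref{t:GO} and~\ref{t:main}(3), this holds
exactly when $D\in\DD$ and $\dim V(D)=1$.

In view of~\eqref{e:Vbar}, $\dim V(D)=1$ means that $\overline V=0$, i.e.~that
$V(D_1)\oplus V(D_2)$ is spanned by $[\ep_1]+[\ep_2]$. Up to exchanging the indices there are two
ways in which this can happen:
\begin{itemize}
\item
$D_1=D_2=D_\circ$;
\item
$D_2=D_\circ$, $\dim V(D_1)=1$ and $[\ep_1]\neq 0$.
\end{itemize}
In both cases the four crossings of the new circle have the nonzero label $a=b$, and all other
crossings of $D$ have label zero. Induction on $n$ now shows that $\dim V(D)=1$ is equivalent
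to~(d).

Composition with $D_\circ$ replaces an edge of the white graph by two double edges in series. The
four new edges are permuted transitively by automorphisms of the cycle matroid. Hence, by
induction, the white graphs of the diagrams in~(d) with a given $n$ are all $2$--isomorphic.
Reduced alternating diagrams with $2$--isomorphic Tait graphs are related by mutations~\cite{Gr},
and mutation preserves the double branched cover.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:range}]
For $D\in\DD$ and a subspace $U\subseteq V(D)$, let $o_D(U)$ be the number of crossings whose
labels are not in $U$. We claim that
\begin{equation}\label{e:out}
o_D(U)\geq 4\codim U.
\end{equation}
This is trivial for $D_\circ$. Let $D$ be a composition, and let $x=a+b$ be the common image of
$[\ep_1]$ and $[\ep_2]$ in $V(D)$. Let $U_i\subseteq V(D_i)$ be the preimage of $U$, and let $d_i$
be its codimension. The quotient $V(D)/U$ is spanned by $a$ and by the images of $V(D_1)$ and
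$V(D_2)$, which have dimensions $d_1$ and $d_2$. By induction $o_{D_i}(U_i)\geq 4d_i$.

\emph{First case: $x\in U$.} Neither deleted crossing is counted in $o_{D_i}(U_i)$. If $a\in U$
then $\codim U\leq d_1+d_2$ and $o_D(U)\geq 4d_1+4d_2$. If $a\notin U$ then also $b\notin U$, so
$\codim U\leq d_1+d_2+1$ and $o_D(U)\geq 4d_1+4d_2+4$.

\emph{Second case: $x\notin U$.} The images of $V(D_1)$ and $V(D_2)$ in $V(D)/U$ share a nonzero
vector, so $\codim U\leq d_1+d_2$. Both deleted crossings were counted, but at least one of $a$,
$b$ lies outside $U$, and it labels two new crossings. Hence $o_D(U)\geq 4d_1+4d_2-2+2$.

This proves~\eqref{e:out}. Taking $U=0$ gives $4\dim V(D)\leq 3n+1$, and the stated inequalities
follow from Theorems~\ref{t:GO} and~\ref{t:main}(3).

Conversely, suppose $1\leq r\leq(3n+1)/4$ and put $k=n-r$, so that $0\leq r-1\leq 3k$. Start from a
diagram as in Corollary~\ref{c:one}(d) built with $k+1$ compositions. Its vector space has
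dimension one, and it has $3k$ crossings labeled zero. Compose with $D_\circ$ at $r-1$ of them.
By~\eqref{e:Vbar} each of these compositions raises the dimension by one, and labels equal to zero
remain so. The result is built with $n$ compositions and has $\dim V=r$.

Finally, both $n$ and $r$ add over the prime summands, and for a prime link $r\leq(3n+1)/4\leq n$,
with $r=n$ only when $n=1$. This gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{t:main}: first half}\label{s:first}

This section is devoted to the following statement.

\begin{prop}\label{p:first}
Let $D\in\DD$ represent the link $L$, and let $v=\dim V(D)$. Then $\Si(L)$ bounds a rational ball
$W$ with $\dim H_1(W;\F_2)=v$, made of one $0$--handle, $v$ $1$--handles and $v$ $2$--handles.
Moreover, $v$ band moves turn $L$ into the $(v+1)$--component unlink.
\end{prop}

We first build a ball with too many handles, keeping track of the geometric intersections between
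attaching circles and belt spheres. We then show that every cancellation which is possible in
homology modulo $2$ can be carried out geometrically.

For a crossing $\ep$ of a diagram of $L$, the \emph{crossing arc} is the short vertical arc
joining its two strands. Its preimage is a knot $c_\ep\subset\Si(L)$. The preimage of a small ball
around $\ep$ is a tubular neighborhood of $c_\ep$.

Let $D$ be a composition of diagrams $D_1$, $D_2$ of links $L_1$, $L_2$ at $\ep_1$, $\ep_2$. Write
\[
S^3=B_1\cup\left(S^2\times[-1,1]\right)\cup B_2,
\]
where $B_i$ contains the tangle coming from $D_i$, and $L$ meets the collar $S^2\times[-1,1]$ in
four product arcs and the circle $C\subset S^2\times\{0\}$. Accordingly,
\[
\Si(L)=\left(\Si(L_1)\setminus\mathring\nu_1\right)\cup P\cup
\left(\Si(L_2)\setminus\mathring\nu_2\right),
\]
where $\nu_i$ is the neighborhood of $c_{\ep_i}$ and $P$ is the preimage of the collar.

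The circle $C$ cuts $S^2$ into an upper disc $\Delta_+$ and a lower disc $\Delta_-$. The first
contains the two punctures whose strands pass over $C$, and the second contains the other two. The
four new crossing arcs lie in $S^2\times\{0\}$ and join $C$ to the four punctures. Choose an arc
$\alpha_\pm$ in the interior of $\Delta_\pm$ which joins its two punctures and meets the crossing
arcs only at its ends, without being tangent to them.

\begin{lem}\label{l:collar}
There is a $4$--manifold $N$, made of one $0$--handle and two $1$--handles $a$ and $b$, with
$\del N=R_1\cup P\cup R_2$, where $R_1$ and $R_2$ are solid tori and the following hold.
\begin{enumerate}
\item
The preimage of the copy of $\alpha_+$ in $\del B_i$ is a meridian of both $R_i$ and $\nu_i$.
\item
The core of $R_i$ crosses each of the two belt spheres once.
\item
If $\ep$ is a crossing of $C$, then $c_\ep$ meets the union of the belt spheres transversely in one
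point. This point lies on the belt sphere of $a$ if $C$ passes under at $\ep$, and on that of $b$
otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Cutting $S^2$ along $\alpha_+$ and $\alpha_-$ leaves an annulus with core $C$. So we may identify
\[
S^2=\left([-1,1]\times S^1\right)\big/\ (\pm1,z)\sim(\pm1,\bar z),
\]
in such a way that $C=\{0\}\times S^1$ and $\alpha_\pm$ is the image of $\{\pm1\}\times S^1$. The
collar becomes a quotient of $Q\times S^1$, where $Q=[-1,1]^2$ has coordinates $(s,t)$ and $t$ is
the collar coordinate.

Let $\pi\colon\widetilde Q\to Q$ be the double cover branched at the origin, with deck
transformation $\iota$. Then $\widetilde Q$ is a disc, and the side $\{s=\pm1\}$ lifts to two
disjoint arcs $\sigma_\pm$ and $\iota\sigma_\pm$. Set
\[
N:=\left(\widetilde Q\times D^2\right)\big/\ (y,z)\sim(\iota y,\bar z)\quad
\text{for}\ y\in\sigma_+\cup\sigma_-.
\]
This is a $4$--ball in whose boundary two pairs of $3$--balls have been identified by
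orientation--reversing maps. It is therefore an orientable handlebody with two $1$--handles $a$
and $b$, whose cocores are $\sigma_+\times D^2$ and $\sigma_-\times D^2$.

Consider the image of $\widetilde Q\times S^1$ in $\del N$. The map $(y,z)\mapsto(\pi(y),z)$ makes
it a double cover of the collar, branched over $\{0\}\times S^1=C$ and over the four arcs
$\{s=\pm1,\ z=\pm1\}$. Since the collar is simply connected, a double cover with this branch set is
unique, so this part of $\del N$ is $P$. The remainder of $\del N$ lies over the sides $\{t=\pm1\}$.
Each of these lifts to two arcs, which the identifications join into a circle through one endpoint
of $\sigma_+$ and one endpoint of $\sigma_-$. This gives the solid tori $R_1$, $R_2$ and proves~(2).

A crossing arc in $\Delta_+$ misses $\alpha_-$ and meets $\alpha_+$ only at a branch point. Its
preimage thus misses the belt sphere of $b$ and crosses that of $a$ once. The same holds with the
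signs and the handles exchanged, which proves~(3).

The preimage of $\alpha_+\subset\del B_i$ is a circle $\{y\}\times S^1$, so it is a meridian of
$R_i$. It remains to look at $\nu_i$. The four strands leaving $B_i$ next meet $C$ in the diagram
$D$, and next meet the crossing $\ep_i$ in the diagram $D_i$. They have the same colors on their
sides in the two diagrams. Hence the two strands which pass over $C$ are the two which join up to
form the overpass at $\ep_i$. In other words, the tangle in the ball around $\ep_i$ is obtained by
pushing $\alpha_+$ and $\alpha_-$ into that ball. The disc swept out by $\alpha_+$ lifts to a
meridian disc of $\nu_i$, and (1) follows.
\end{proof}

For a $4$--dimensional handlebody $W$, let $\Gamma(W)$ be the bipartite graph whose vertices are
the $1$--handles and the $2$--handles, with one edge for each point where an attaching circle meets
a belt sphere. These points are counted geometrically, not algebraically.

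\begin{lem}\label{l:big}
Let $D\in\DD$ be built with $n$ compositions and represent $L$. Then $\Si(L)$ is the boundary of a
handlebody $W$ with one $0$--handle, $2n$ $1$--handles and $2n$ $2$--handles, such that:
\begin{enumerate}
\item
each $c_\ep$ is disjoint from the $2$--handles and, if $n>0$, meets the union of the belt spheres
of the $1$--handles transversely in one point;
\item
the belt circles of the $2$--handles are the preimages of disjoint arcs in $S^3$ which meet $L$
exactly in their endpoints;
\item
the graph $\Gamma(W)$ has no multiple edges, and its cycles are pairwise disjoint;
\item
there is an isomorphism $H_1(W;\F_2)\cong V(D)$ taking the class of each $c_\ep$ to $[\ep]$.
\end{enumerate}
\end{lem}

\begin{proof}
For $D_\circ$ take $W=B^4$. Let $D$ be a composition, and let $W_1$ and $W_2$ be handlebodies for
$D_1$ and $D_2$. We take $\nu_i$ so thin that it misses the $2$--handles of $W_i$ and the other
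knots $c_\ep$. By Lemma~\ref{l:collar}(1), the identification $\del R_i=\del\nu_i$ inside $\Si(L)$
extends to a diffeomorphism $R_i\cong\nu_i$ matching the cores. Use these to form
\[
W:=W_1\cup\left(R_1\times[0,1]\right)\cup N\cup\left(R_2\times[0,1]\right)\cup W_2.
\]
Then $\del W=\Si(L)$.

Write $R_i=(I\cup J)\times D^2$, where $I$ is a short arc of the core which misses the belt spheres
of $N$ and of $W_i$, and $J$ is the complementary arc. The piece $I\times D^2\times[0,1]$ is a
$1$--handle joining the $0$--handle of $W_i$ to that of $N$. The two $1$--handles of this kind and
the three $0$--handles together form a ball, which is the $0$--handle of $W$. The piece
$J\times D^2\times[0,1]$ is a $2$--handle $h_i$. Its attaching circle follows the core of $R_i$ in
$\del N$ and returns along $c_{\ep_i}$ in $\del W_i$. So $W$ has the handles of positive index of
$W_1$ and $W_2$, together with $a$, $b$, $h_1$ and $h_2$. This gives the stated numbers of handles.

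Every crossing of $D$ either lies on $C$ or is inherited from some $D_i\neq D_\circ$. Hence (1)
follows from Lemma~\ref{l:collar}(3) and induction.

The belt circle of $h_i$ is a meridian of $R_i$, and we may take it to be the preimage of
$\alpha_+\subset\del B_i$. The belt circles of $W_i$ miss $\nu_i$, so they are preimages of arcs in
the interior of $B_i$. This proves~(2).

By Lemma~\ref{l:collar}(2), the handle $h_i$ runs once over $a$ and once over $b$. If
$D_i\neq D_\circ$ it also runs once over one $1$--handle of $W_i$, and it meets no other belt
sphere. Thus $\Gamma(W)$ is the disjoint union of $\Gamma(W_1)$, $\Gamma(W_2)$ and the square
$a\,h_1\,b\,h_2$, together with at most one edge from the square to each $\Gamma(W_i)$. These extra
edges lie on no cycle, which proves~(3). Finally, $h_i$ imposes the relation $a+b+[c_{\ep_i}]=0$ in
homology modulo $2$. Comparing with~\eqref{e:V} and using Lemma~\ref{l:collar}(3) gives~(4).
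\end{proof}

The next lemma produces an acyclic matching, the usual device for cancelling cells in discrete
Morse theory~\cite{Fo}.

\begin{lem}\label{l:matching}
Let $\Gamma$ be a finite bipartite graph without multiple edges whose cycles are pairwise disjoint.
Let $k$ be the rank over $\F_2$ of the adjacency matrix between its two parts. Then there are
distinct vertices $x_1,\ldots,x_k$ in the first part and $g_1,\ldots,g_k$ in the second such that
$g_i$ is adjacent to $x_i$, and is not adjacent to $x_j$ for $j>i$.
\end{lem}

\begin{proof}
Choose a $k\times k$ minor which is nonzero modulo $2$, and let $\Gamma'$ be the subgraph induced by
its rows and columns. Modulo $2$ this minor counts the perfect matchings of $\Gamma'$, so their
number is odd. Fix one of them, $\mu$, and let $\ell$ be the number of cycles of $\Gamma'$ which
alternate with respect to $\mu$. The symmetric difference of $\mu$ and any perfect matching is a
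union of such cycles. Since the cycles are disjoint, each of the $2^\ell$ possible unions occurs.
Hence $\ell=0$.

For distinct vertices $g$, $g'$ of $\Gamma'$ in the second part, draw an arrow from $g$ to $g'$ when
$g$ is adjacent to the partner of $g'$ in $\mu$. A directed cycle of arrows would give an
alternating cycle, so there is none. Number these vertices $g_1,\ldots,g_k$ so that arrows decrease
the index, and let $x_i$ be the partner of $g_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:first}]
Let $W$ be given by Lemma~\ref{l:big}. As $W$ has no handles of index above $2$, the group
$H_1(\Si(L);\Z)$ surjects onto $H_1(W;\Z)$, so $b_1(W)=0$. Since $\chi(W)=1$, it follows that $W$ is
a rational ball; compare~\cite[Lemma~3.5]{Li2}.

The adjacency matrix of $\Gamma(W)$ presents $H_1(W;\F_2)\cong V(D)$, so its rank over $\F_2$ is
$k=2n-v$. Lemma~\ref{l:matching} provides $1$--handles $x_1,\ldots,x_k$ and $2$--handles
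$g_1,\ldots,g_k$ such that the attaching circle of $g_i$ crosses the belt sphere of $x_i$ exactly
once and misses those of $x_{i+1},\ldots,x_k$. Let $U\subseteq W$ be the union of the $0$--handle,
all the $1$--handles and $g_1,\ldots,g_k$. We can build $U$ by attaching first the $v$ unmatched
$1$--handles and then the handles
\[
x_1,\ g_1,\ x_2,\ g_2,\ \ldots,\ x_k,\ g_k
\]
in this order. Each pair $(x_i,g_i)$ cancels, so $U\cong\natural^v(S^1\times B^3)$. The manifold $W$
is obtained from $U$ by attaching the remaining $v$ $2$--handles, which proves the first assertion.

Turning these $v$ handles upside down shows that $\del U\cong\#^v(S^1\times S^2)$ is obtained from
$\Si(L)$ by integral surgery on their belt circles. By Lemma~\ref{l:big}(2) the belt circles are the
preimages of disjoint arcs with ends on $L$. An integral surgery on the preimage of such an arc is
the double cover of a band move along the arc~\cite{Mo}. Hence $v$ band moves turn $L$ into a link
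$L'$ with $\Si(L')\cong\#^v(S^1\times S^2)$. The only link in $S^3$ with this double branched cover
is the $(v+1)$--component unlink~\cite{KT, Wa}.
\end{proof}

\section{Algebraic interlude}\label{s:algebra}

We say that $\La\subset\Z^n$ is a \emph{tiling sublattice} if it is cubiquitous and has index $2^n$.
Equivalently, $\{0,1\}^n$ contains exactly one point of each coset of $\La$. In this case the
translates of $[0,2]^n$ by $\La$ tile $\R^n$.

\subsection*{Known facts}

Haj\'os~\cite{Ha} proved Minkowski's conjecture that in a lattice tiling of $\R^n$ by cubes some two
cubes share an entire facet. For a tiling sublattice this reads as follows.

\begin{thm}[Haj\'os]\label{t:hajos}
If $n\geq 1$, a tiling sublattice of $\Z^n$ contains $2e$ for some unit vector $e\in\Z^n$.
\qed\end{thm}

The two observations in the next lemma are made in~\cite[Section~2]{GO}.

\begin{lem}\label{l:four}
Let $\La\subset\Z^n$ be a tiling sublattice and let $w\in\La$ satisfy $w\cdot w=4$. Then $e=w/2$
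belongs to $\Z^n$, and the orthogonal projection of $\La$ to $e^\perp$ is a tiling sublattice of
$\Z^n\cap e^\perp\cong\Z^{n-1}$.
\end{lem}

\begin{proof}
A nonzero vector with all coordinates in $\{0,\pm1\}$ is a difference of two distinct points of
$\{0,1\}^n$, so it is not in $\La$. Hence $w$ has one coordinate equal to $\pm2$ and the others
equal to zero. For the same reason $e\notin\La$, so $\La\cap\R e=\Z w$ and the projection has index
$2^{n-1}$. It is cubiquitous because $\{0,1\}^n$ projects onto $\{0,1\}^{n-1}$.
\end{proof}

\subsection*{Uniqueness of the embedding}

\begin{prop}\label{p:unique}
Let $\La$ be a positive definite lattice of rank $n$. There is at most one lattice
$E\subset\La\otimes\Q$, isometric to $\Z^n$, which contains $\La$ as a tiling sublattice.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $E$ and $E'$ be two such lattices.
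Theorem~\ref{t:hajos}, applied in $E$, gives $w\in\La$ with $w\cdot w=4$. By Lemma~\ref{l:four} the
unit vector $e=w/2$ belongs to both $E$ and $E'$. Therefore
\[
E=\Z e\oplus(E\cap e^\perp),\qquad E'=\Z e\oplus(E'\cap e^\perp).
\]
The projection of $\La$ to $e^\perp$ does not depend on the embedding. By Lemma~\ref{l:four} it is a
tiling sublattice of both $E\cap e^\perp$ and $E'\cap e^\perp$, so these coincide by induction.
\end{proof}

\section{Proof of Theorem~\ref{t:main}: second half}\label{s:second}

Fix $L\in\LL$ and write $\La=\La(L)$. We use the following facts about the correction terms $d$ of
Ozsv\'ath and Szab\'o. For one of its orientations, $Y=\Si(L)$ bounds a simply connected
$4$--manifold $X$ with intersection lattice $-\La$ which is \emph{sharp}~\cite[Section~3]{OS2}. This
means that every spin$^c$ structure $\ttt$ on $Y$ has an extension $\sss$ over $X$ with
\begin{equation}\label{e:sharp}
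c_1(\sss)^2+n=4d(Y,\ttt).
\end{equation}
Also, $d(Y,\ttt)=0$ whenever $\ttt$ extends over a rational ball~\cite{OS1}.

The gluing argument in the next lemma is the one used by Lisca~\cite{Li}, and its refinement to
cubiquity is due to Greene and Jabuka~\cite{GJ}; see also~\cite{GO}. We repeat it because we need to
know how the embedding depends on the ball.

\begin{lem}\label{l:image}
Let $Z$ be a rational ball with boundary $Y$. There is a lattice $E\cong\Z^n$, containing $\La$ as a
tiling sublattice, such that the image of $H_1(Y;\Z)$ in $H_1(Z;\Z)$ is isomorphic to $E/\La$.
\end{lem}

\begin{proof}
All coefficients in this proof are integral. The closed manifold $M=X\cup_Y(-Z)$ is negative
definite with $b_2(M)=n$. By Donaldson's theorem~\cite{Do}, the lattice $E=H_2(M)/\text{torsion}$,
with the sign of its form reversed, is isometric to $\Z^n$. Identifying $H_2(X,Y)$ with $H^2(X)$ and
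with the dual lattice $\La^*$, we have
\[
\La\subset E\subset\La^*,\qquad H_1(Y)=\La^*/\La.
\]
Since $\det\La=4^n$, the index of $\La$ in $E$ is $2^n$.

Let $x\in E=\Z^n$. The vector $\xi=2x-(1,\ldots,1)$ is characteristic, so modulo torsion it is the
first Chern class of a spin$^c$ structure on $M$. Its restriction $\ttt$ to $Y$ extends over $Z$,
hence $d(Y,\ttt)=0$. The first Chern classes of the extensions of $\ttt$ over $X$ are the vectors
$\xi+2u$ with $u\in\La$. By~\eqref{e:sharp} one of them has Euclidean square norm $n$. All its
coordinates are odd, so they are equal to $\pm1$, and $x+u\in\{0,1\}^n$. Thus $\La$ is a tiling
sublattice of $E$.

Because $H_1(X)=0$, the map $H_2(M)\to H_2(M,X)\cong H_2(Z,Y)$ is onto. The kernel of
$H_1(Y)\to H_1(Z)$ is therefore the image of the Mayer--Vietoris map $H_2(M)\to H_1(Y)$. Up to sign
this map is the composition $H_2(M)\to H_2(X,Y)\to H_1(Y)$, whose image is $E/\La$. So the image of
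$H_1(Y)$ in $H_1(Z)$ is $\La^*/E$. As $E$ is unimodular, this finite group is dual to $E/\La$, and
hence isomorphic to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Every cubiquitous embedding $\La\subset\Z^n$ has index $2^n$. One exists by Lemma~\ref{l:image}, and
by Proposition~\ref{p:unique} it is unique up to automorphisms of $\Z^n$. So $A(L)$ and $r$ are well
defined.

We start with~(2). Let $Z$ be a rational ball bounded by $\Si(L)$. By Lemma~\ref{l:image} and
Proposition~\ref{p:unique}, the image of $H_1(\Si(L);\Z)$ in $H_1(Z;\Z)$ is isomorphic to $A(L)$.
The finite group $H_1(Z;\Z)$ therefore contains $(\Z/2)^r$, and the universal coefficient theorem
gives
\[
\dim H_1(Z;\F_2)\geq r,\qquad \dim H_2(Z;\F_2)\geq r.
\]
Hence any handle decomposition of $Z$ has at least $r$ handles of index $1$ and at least $r$ of
index $2$. A $\chi$--ribbon surface for $L$ with $q$ bands has $q+1$ discs. The double cover of
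$B^4$ branched along it is a rational ball with $q$ $1$--handles and $q$ $2$--handles
(see~\cite[Lemma~3.5]{Li2} and~\cite[\S1.1.3]{GO}), so $q\geq r$.

For (1) and (3), we may assume that $L$ is nontrivial. By Theorem~\ref{t:GO}, a reduced diagram of
$L$ is a connected sum of diagrams $D_1,\ldots,D_m\in\DD$. Put $v=\sum_j\dim V(D_j)$, and let $W$ be
the boundary connected sum of the balls which Proposition~\ref{p:first} associates with the $D_j$.
Then $W$ is a rational ball bounded by $\Si(L)$, made of one $0$--handle, $v$ $1$--handles and $v$
$2$--handles, and $\dim H_1(W;\F_2)=v$. As $W$ has no $3$--handles, $H_1(\Si(L);\Z)$ surjects onto
$H_1(W;\Z)$. By~(2) we get $H_1(W;\Z)\cong A(L)$, and so $v=r$. This proves~(3) and the second
assertion of~(1).

Finally, the bands of Proposition~\ref{p:first} can be kept away from the points where the connected
sums are formed. Performing all $r$ band moves turns $L$ into a connected sum of unlinks, which is
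the unlink with $r+1$ components. This completes the proof of~(1).
\end{proof}

\end{document}
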